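# Integrability of Wright's generalized Bessel kernel by comparing coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhang proved that the hard edge kernel of the Muttalib–Borodin ensembles has an explicit integrable form when $\theta=m/n$ and $\alpha>m-1-m/n$. We prove his formula for all $\alpha>-1$ by comparing the coefficients of two double series. The only identity used is $\Gamma(z+1)=z\Gamma(z)$. Two supplements give an integrable form without derivatives and a short derivation of Zhang's equations for the gap probability on $(0,s)$.

## 1. The theorem and what is new

For $\alpha>-1$ and $\theta,x,y>0$, Borodin's kernel [2] is

$$K(x,y)=\theta x^\alpha\int_0^1 J_{\frac{\alpha+1}{\theta},\frac1\theta}(ux)\,J_{\alpha+1,\theta}\big((uy)^\theta\big)\,u^\alpha\,du,\qquad J_{a,b}(x)=\sum_{j\ge0}\frac{(-x)^j}{j!\,\Gamma(a+bj)}.$$

Let $\theta=m/n$ with $m,n$ positive integers, and put

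$$M=m+n-1,\qquad \kappa=m^mn^n,\qquad \varepsilon=(-1)^n,\qquad \Delta_x=x\frac{d}{dx}.$$

Define $\nu_i$, $P$ and $b_i$ by

$$\nu_l=\frac ln\quad(0\le l<n),\qquad \nu_{n+k}=1-\frac{\alpha+1+k}{m}\quad(0\le k<m),$$

$$P(z)=\prod_{i=0}^{M}(z-\nu_i)=\sum_{i=0}^{M}b_iz^{i+1}.$$

The bilinear concomitant is

$$\mathcal B(f,g)=-\varepsilon\sum_{\substack{i,j\ge0\\ i+j\le M}}b_{i+j}\Big(-\frac{\Delta_x}{m}\Big)^jf(x)\,\Big(\frac{\Delta_y}{m}\Big)^ig(y).$$

Let $\widetilde{\mathcal B}$ be the same expression with $\Delta$ in place of $\Delta/m$. We apply these forms to

$$f(x)=x^{\alpha+1-m}J_{\frac{\alpha+1}\theta,\frac1\theta}(x),\qquad g(y)=J_{\alpha+1,\theta}(y^\theta)$$

and to the Meijer functions

$$\tilde f(x)=G^{m,0}_{0,m+n}(-\nu_M,\dots,-\nu_0\mid x),\qquad \tilde g(y)=G^{n,0}_{0,m+n}(\nu_0,\dots,\nu_M\mid y).$$

**Theorem 1.** *Let $\theta=m/n$ and $\alpha>-1$. Then*

$$K(x,y)=m^mn^{n-1}x^{m-1}\,\frac{\mathcal B(f,g)}{x^m-y^m}.\tag{1}$$

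*Equivalently, with $X=mn^{n/m}x^{1/m}$ and $Y=mn^{n/m}y^{1/m}$,*

$$\begin{aligned}
K(X,Y)&=\frac{x^{1-1/m}}{n^{n/m}}\,\frac{\widetilde{\mathcal B}(\tilde f,\tilde g)}{x-y}\\
&=m^\alpha n^{\frac{n\alpha}m-1}x^{1-\frac1m}\,
\frac{\widetilde{\mathcal B}\Big(x^{\frac{\alpha+1}m-1}J_{\frac{\alpha+1}\theta,\frac1\theta}(X),\ J_{\alpha+1,\theta}\big(m^{m/n}ny^{1/n}\big)\Big)}{x-y}.
\end{aligned}\tag{2}$$

*The numerators vanish at $x=y$, so the kernel is integrable in the sense of Its, Izergin, Korepin and Slavnov* [8].

**Previous work.** For coprime $m,n$ and $\alpha>m-1-m/n$, this is the main theorem of Zhang [14, Theorem 1.1]. Our $b_i$ agree with his defining product. (His second expression for them has a sign misprint and should read $b_i=(-1)^{M-i}e_{M-i}(\nu_1,\dots,\nu_M)$.) The case of integer $\theta$ follows from [9, 10]. A Christoffel–Darboux formula for the finite ensembles with rational $\theta$ is given in [6].

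Zhang's proof is the simplest I know, and later papers such as [4, 5] cite it for the result. It follows the method of Bertola, Gekhtman and Szmigielski [1] and of Kuijlaars and Zhang [10]:

1. Convert both Wright functions into Meijer functions and invoke their differential equations.
2. Combine the equations, according to the parities of $m$ and $n$, to write the integrand as a total derivative.
3. Show that the boundary term at $0$ vanishes. Its summands can diverge individually. Some are controlled by the restriction on $\alpha$, and the rest by a second use of the differential equation, with $\alpha=m-1$ treated separately.

**What is new.** The proof of (1) in Section 2 uses no Meijer functions, differential equations or boundary estimates. It rests on one observation: multiplying Borodin's double series by $x^m$ or by $y^m$ shifts its denominators by the same amount. The restriction on $\alpha$ never arises. (It could also be removed from Zhang's result afterwards, by analytic continuation.)

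The double series is from [2]. Reading a concomitant as a divided difference is classical, and is used for a related kernel in [11].

Section 3 rewrites (1) as (2), which completes the proof of Theorem 1. Sections 4 and 5 are supplements and are not needed for it.

## 2. Proof of (1)

For $k,l\in\mathbb Z$ put

$$\sigma_k=1-\frac{\alpha+1+k}{m},\qquad \tau_l=\frac ln,\qquad e_{kl}=x^{-m\sigma_k}y^{m\tau_l},$$

$$A_k=\frac{(-1)^k}{\Gamma(k+1)\,\Gamma\big(\frac{\alpha+1+k}{\theta}\big)},\qquad C_l=\frac{(-1)^l}{\Gamma(l+1)\,\Gamma(\alpha+1+\theta l)}.$$

The coefficients $A_k$ and $C_l$ vanish at negative indices. By definition,

$$f(x)=\sum_k A_kx^{-m\sigma_k},\qquad g(y)=\sum_l C_ly^{m\tau_l},$$

and the roots of $P$, with multiplicity, are $\tau_0,\dots,\tau_{n-1},\sigma_0,\dots,\sigma_{m-1}$. Since $1/\Gamma$ is bounded on $(0,\infty)$, we have $A_k=O(1/k!)$ and $C_l=O(1/l!)$. This justifies all termwise operations below.

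**Step 1: the two series.** Integrate $K=\theta\int_0^1(ux)^{m-1}f(ux)g(uy)\,du$ termwise, and apply $\mathcal B$ termwise:

$$nx^{1-m}K=\sum_{k,l\ge0}\frac{A_kC_l}{1+\tau_l-\sigma_k}\,e_{kl},\qquad
\mathcal B(f,g)=-\varepsilon\sum_{k,l\ge0}A_kC_l\,P[\sigma_k,\tau_l]\,e_{kl}.\tag{3}$$

Here $1+\tau_l-\sigma_k\ge(\alpha+1)/m>0$, and

$$P[\sigma,\tau]=\sum_{i+j\le M}b_{i+j}\sigma^j\tau^i=\frac{P(\tau)-P(\sigma)}{\tau-\sigma},\qquad P[\tau,\tau]=P'(\tau).$$

**Step 2: two recurrences.** Write $[z]_r=z(z-1)\cdots(z-r+1)$. Then $\kappa P(z)=[nz]_n[mz+\alpha]_m$. Substituting, and using $[r-1-z]_r=(-1)^r[z]_r$, we get

$$\kappa P(\sigma_k)=(-1)^{m+n}\Big[\tfrac{\alpha+1+k}{\theta}-1\Big]_n[k]_m,\qquad \kappa P(\tau_l)=[l]_n[\alpha+\theta l]_m.$$

Since $[z]_r/\Gamma(z+1)=1/\Gamma(z+1-r)$ and $m=n\theta$, it follows that

$$\kappa P(\sigma_k)A_k=\varepsilon A_{k-m},\qquad \kappa P(\tau_l)C_l=\varepsilon C_{l-n}.\tag{4}$$

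**Step 3: comparison.** We must show that

$$(x^m-y^m)\,nx^{1-m}K=\kappa\,\mathcal B(f,g).\tag{5}$$

Fix $k,l\ge0$. We have $x^me_{k-m,l}=y^me_{k,l-n}=e_{kl}$, and the two corresponding denominators in (3) coincide:

$$1+\tau_l-\sigma_{k-m}=1+\tau_{l-n}-\sigma_k=\tau_l-\sigma_k.$$

If $\tau_l\ne\sigma_k$, then by (4) the coefficient of $e_{kl}$ on the left of (5) is

$$\frac{A_{k-m}C_l-A_kC_{l-n}}{\tau_l-\sigma_k}=-\varepsilon\kappa\,A_kC_l\,\frac{P(\tau_l)-P(\sigma_k)}{\tau_l-\sigma_k}.$$

By (3), this is the coefficient on the right.

If $\tau_l=\sigma_k$, then $\alpha+1+k+\theta l=m$, so $k<m$ and $l<n$. Hence $e_{kl}$ does not occur on the left. Its coefficient on the right is also zero, because $\tau_l=\sigma_k$ is a double root of $P$.

Thus (5) holds for all $x,y>0$. This proves (1) and shows that its numerator vanishes at $x=y$. ∎

## 3. The rescaled forms (2)

We have $X^m=\kappa x$ and $\Delta_X/m=\Delta_x$, and likewise for $Y$. So (1) is equivalent to

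$$K(X,Y)=\frac{(\kappa x)^{1-1/m}}{n}\,\frac{\widetilde{\mathcal B}\big(f(X),g(Y)\big)}{x-y}.\tag{6}$$

Inserting the definitions of $f$ and $g$ gives the second line of (2), since $\kappa^{\alpha/m}/n=m^\alpha n^{n\alpha/m-1}$.

The first line requires only the standard translation into Meijer's notation, which we include for completeness. By its definition [7, §16.17], $G^{r,0}_{0,q}(\beta_1,\dots,\beta_q\mid x)$ is the sum of the residues in $u$ of

$$x^{-u}\prod_{j\le r}\Gamma(\beta_j+u)\Big/\prod_{j>r}\Gamma(1-\beta_j-u).$$

Apply Gauss's formula $\prod_{i=0}^{r-1}\Gamma(z+i/r)=(2\pi)^{(r-1)/2}r^{1/2-rz}\Gamma(rz)$ to both products. With $\lambda=(2\pi)^{(n-m)/2}m^{\alpha+1/2}n^{1/2}$, the expressions for $\tilde f$ and $\tilde g$ become

$$\frac\kappa\lambda\,\frac{\Gamma(\alpha+1-m+mu)}{\Gamma(n-nu)}\,(\kappa x)^{-u}
\qquad\text{and}\qquad
\lambda\,\frac{\Gamma(nu)}{\Gamma(\alpha+1-mu)}\,(\kappa y)^{-u}.$$

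Their residues lie at $u=\sigma_k$ and $u=-\tau_l$ respectively, with $k,l\ge0$. They equal $\frac{\kappa}{m\lambda}A_k(\kappa x)^{-\sigma_k}$ and $\frac\lambda nC_l(\kappa y)^{\tau_l}$. Hence

$$\tilde f(x)=\frac{\kappa}{m\lambda}f(X),\qquad \tilde g(y)=\frac\lambda n\,g(Y).\tag{7}$$

Substituting (7) in (6) and using $m\kappa^{-1/m}=n^{-n/m}$ gives the first line of (2). Theorem 1 is proved. ∎

## 4. Supplement: an integrable form without derivatives

The double series also gives a second explanation of integrability, which I have not seen elsewhere. Shifting $\alpha$ by $1$ or by $\theta$ changes the kernel, up to conjugation, by a term of rank one. When $\theta=m/n$, there are two ways to get from $\alpha$ to $\alpha+m$.

Write $K_\alpha=K(x,y)$, $p_\alpha=x^\alpha J_{(\alpha+1)/\theta,1/\theta}(x)$ and $q_\alpha=J_{\alpha+1,\theta}(y^\theta)$.

**Proposition 2.** *For all $\theta>0$ and $\alpha>-1$,*

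$$K_\alpha-K_{\alpha+1}=\theta\,p_\alpha\,q_{\alpha+1},\qquad K_\alpha-(y/x)^\theta K_{\alpha+\theta}=x^{-\theta}p_{\alpha+\theta}\,q_\alpha.\tag{8}$$

*If $\theta=m/n$, then*

$$(x^m-y^m)K_\alpha=\sum_{j=0}^{n-1}x^{m-(j+1)\theta}p_{\alpha+(j+1)\theta}\;y^{j\theta}q_{\alpha+j\theta}-\theta y^m\sum_{i=0}^{m-1}p_{\alpha+i}\,q_{\alpha+i+1}.\tag{9}$$

*Proof.* For any $\theta>0$, termwise integration gives

$$K_\alpha=\theta\sum_{k,l\ge0}\frac{A_kC_l\,x^{\alpha+k}y^{\theta l}}{\alpha+1+k+\theta l}.$$

After shifting $k$ by one, $K_{\alpha+1}$ is this series with each term multiplied by $-k/(\alpha+1+\theta l)$. After shifting $l$ by one, $(y/x)^\theta K_{\alpha+\theta}$ is this series with each term multiplied by $-\theta l/(\alpha+1+k)$.

Subtracting from $K_\alpha$ therefore replaces the denominator by $\alpha+1+\theta l$ in the first case, and by $\alpha+1+k$ in the second. Both sums then factor, which gives (8).

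Telescope the first identity $m$ times to evaluate $y^mK_\alpha-y^mK_{\alpha+m}$. Telescope the second $n$ times to evaluate $x^mK_\alpha-y^mK_{\alpha+m}$. The difference is (9). ∎

## 5. Supplement: the gap probability

Zhang's second theorem [14, Theorem 1.4] applies integrability to $F(s)=\det(I-K|_{(0,s)})$, defined by its Fredholm series. He obtains it from a system for several intervals, which we neither use nor reprove.

We derive it directly, for all $\alpha>-1$. The commutator method is that of Tracy and Widom [13] and Strahov [12]. We first rescale to a fixed interval, as is usual for Hankel composition operators [3]. We use one result from random matrix theory: $F$ is a pointwise limit of tail distribution functions of the rescaled smallest particle [5, (1.15)]. In particular, $F$ is nonnegative and nonincreasing.

Put $b_{-1}=0$ and

$$\phi_j=-\varepsilon(-\Delta)^j\tilde f,\qquad \psi_j=\sum_{i=0}^{M-j}b_{i+j}\Delta^i\tilde g.$$

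Unmarked sums below run over $0\le i\le M$.

**Theorem 3.** *Let $\theta=m/n$ and $\alpha>-1$. The functions $x_j,y_j,u_j,v_j$ $(0\le j\le M)$ defined in (13) satisfy, for $s>0$,*

$$sx_j'=-v_jx_0-x_{j+1},\qquad sy_j'=y_{j-1}-u_jy_M,\qquad u_j'=\varepsilon x_0y_j,\qquad v_j'=\varepsilon x_jy_M,$$

*where $x_{M+1}=\varepsilon sx_0-\sum u_ix_i$ and $y_{-1}=\varepsilon sy_M+\sum v_iy_i$. As $s\to0$,*

$$x_j(s)\sim\phi_j(s),\qquad y_j(s)\sim\psi_j(s),\qquad u_j(s)\to b_{j-1},\qquad v_j(s)\to0.$$

*Moreover,*

$$\log F(s)=m\int_0^sv_0\Big(\frac{t^m}\kappa\Big)\frac{dt}t=\frac{\varepsilon m^2}{\kappa}\int_0^s\log\Big(\frac st\Big)\,t^{m-1}\,(x_0y_M)\Big(\frac{t^m}\kappa\Big)\,dt.\tag{10}$$

*Proof.* By (4) and (7), $P(-\Delta)\tilde f=\varepsilon x\tilde f$ and $P(\Delta)\tilde g=\varepsilon y\tilde g$. Hence, for $0\le j\le M$,

$$\begin{aligned}
\Delta\phi_j&=-\phi_{j+1}, & \phi_{M+1}&=\varepsilon x\phi_0-\textstyle\sum b_{i-1}\phi_i,\\
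\Delta\psi_j&=\psi_{j-1}-b_{j-1}\psi_M,\qquad & \psi_{-1}&=\varepsilon y\psi_M.
\end{aligned}\tag{11}$$

By (2), (7) and the definition of $K$,

$$\widetilde K(x,y):=K(X,Y)\frac{dX}{dx}=\frac{\sum\phi_i(x)\psi_i(y)}{x-y}=\int_0^1\tilde f(tx)\tilde g(ty)\,dt.\tag{12}$$

Let $L=L_s$ be the operator on $(0,1)$ with kernel $s\widetilde K(sx,sy)=\int_0^s\tilde f(tx)\tilde g(ty)\,dt$. A change of variables in the Fredholm series gives $D(s):=\det(I-L)=F((\kappa s)^{1/m})$.

*Invertibility.* Put $\gamma=(\alpha+1)/m>0$. By (3), the kernel of $L$ has the form

$$s^\gamma x^{\gamma-1}H\big((sx)^{1/m},(sy)^{1/n}\big)$$

with $H$ entire. So Fredholm's theory of continuous kernels applies, with the finite measure $x^{\gamma-1}dx$. The operator $L$ acts on $x^{\gamma-1}C[0,1]$, normed by $\sup|x^{1-\gamma}h(x)|$. Its transpose for the pairing $\langle h,k\rangle=\int_0^1hk$ acts on $C[0,1]$.

Both operators are analytic in $s>0$ and have norm $O(s^\gamma)$ as $s\to0$. Likewise $D$ is analytic and $D(0+)=1$. If $D(s_0)=0$, then $D$ vanishes on $[s_0,\infty)$, being nonnegative and nonincreasing. It then vanishes identically, a contradiction. So $R=(I-L)^{-1}$ exists for all $s>0$.

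Write $h^s(x)=h(sx)$, and set

$$\Phi_j=R\phi_j^s,\qquad \Psi_j=R^{\mathsf T}\psi_j^s,\qquad w_{ij}=s\langle\Phi_i,\psi_j^s\rangle=s\langle\phi_i^s,\Psi_j\rangle.$$

Zhang's variables are then

$$x_j=\Phi_j(1),\qquad y_j=\Psi_j(1),\qquad u_j=\varepsilon w_{0j}+b_{j-1},\qquad v_j=\varepsilon w_{jM}.\tag{13}$$

*The equations for $x_j,y_j$.* Let $\delta=s\,\partial_s$, and let $h\otimes k$ have kernel $h(x)k(y)$. By (12),

$$\delta L=-\varepsilon s\,\phi_0^s\otimes\psi_M^s,\qquad [x,L]=\sum\phi_i^s\otimes\psi_i^s.$$

Multiplying on both sides by $R$ gives $\delta R=-\varepsilon s\,\Phi_0\otimes\Psi_M$ and $[x,R]=\sum\Phi_i\otimes\Psi_i$. With (11), the first of these identities yields

$$\delta\Phi_j=-v_j\Phi_0-\Phi_{j+1},\qquad \delta\Psi_j=\Psi_{j-1}-u_j\Psi_M,$$

and the second yields

$$\Phi_{M+1}=\varepsilon sx\,\Phi_0-\sum u_i\Phi_i,\qquad \Psi_{-1}=\varepsilon sy\,\Psi_M+\sum v_i\Psi_i.$$

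Evaluating at $1$ gives the stated equations.

*The equations for $u_j,v_j$.* Differentiating $w_{ij}=s\langle R\phi_i^s,\psi_j^s\rangle$ gives

$$w_{ij}'=\langle(1+\Delta)\phi_i^s,\Psi_j\rangle+\langle\Phi_i,\Delta\psi_j^s\rangle+\langle(\delta L)\Phi_i,\Psi_j\rangle.$$

As kernels, $\delta L=(1+\Delta_x+\Delta_y)L$. Also $\Phi_i=\phi_i^s+L\Phi_i$ and $\Psi_j=\psi_j^s+L^{\mathsf T}\Psi_j$. Therefore

$$w_{ij}'=\langle(1+\Delta)\Phi_i,\Psi_j\rangle+\langle\Phi_i,\Delta\Psi_j\rangle=\big[x\,\Phi_i\Psi_j\big]_0^1=x_iy_j,$$

since $x\Phi_i\Psi_j=O(x^\gamma)$ at $0$. The equations now follow from (13).

*Initial conditions.* Each $\phi_j$ and $\psi_j$ is a convergent series in increasing powers, so it is asymptotic to its leading term at $0$. Hence $\|\phi_j^s\|=O(|\phi_j(s)|)$ and $\|\psi_j^s\|=O(|\psi_j(s)|)$ in their respective spaces. Since $R$ and $R^{\mathsf T}$ are $I+O(s^\gamma)$, we obtain $x_j\sim\phi_j$, $y_j\sim\psi_j$ and $w_{ij}=O(s^\gamma)$.

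*The determinant.* Finally, $\delta\log D=-\operatorname{tr}(R\,\delta L)=\varepsilon w_{0M}=v_0$. Integrating, and then integrating by parts, gives

$$\log D(s)=\int_0^sv_0(t)\,\frac{dt}t=\varepsilon\int_0^s\log(s/t)\,x_0(t)y_M(t)\,dt.$$

Replacing $s$ by $s^m/\kappa$ and $t$ by $t^m/\kappa$ gives (10). ∎
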